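\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathscr S}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}{\mathbf r}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\dt}{d^\times}
\allowdisplaybreaks[2]

\title[Eisenstein twists via Tate integrals]{Eisenstein Twisted Shintani
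Zeta Functions over Number Fields via Tate Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of the theorem of Lee and Takloo-Bighash on Shintani
zeta integrals twisted by Eisenstein series, by writing the singular terms
as global Tate integrals. For nonresonant inducing characters, the
half-plane of holomorphy improves to $\Re s>1/4$ at every regular spectral
parameter.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main theorem}\label{sec:intro}

In this paper we give a short proof of the main theorem of Lee and
Takloo-Bighash \cite[Theorem~1.2]{LT2}. That theorem continues the zeta
integral of Shintani \cite{Shintani} and Wright \cite{Wright} after it has
been twisted by an Eisenstein series, with no restriction on the number
field, the inducing characters, the compact type, or the test function.

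Over $\mathbb Q$, Hough \cite{Hough} treated twists by Maass cusp forms, and
Hough and Lee \cite{HoughLee} treated the spherical Eisenstein series with
special test functions. Cusp forms over number fields are the subject of
\cite{LT1}. The only proof of the general Eisenstein case known to us is the
one in \cite{LT2}.

The two longest steps of that proof are the construction of a cusp finite
part and the local continuation of a two-variable Whittaker integral. We
replace the first by an inequality between characteristic functions. We
replace the second by a change of variables, which turns the Whittaker
integral into a Tate integral in four variables.

\subsection{Binary cubic forms and the twisted integral}
Throughout, $k$ is a number field of degree $N$ with adele ring $\A$, and
$\A^1$ is the kernel of the idele norm $|\cdot|$. For $z>0$, the idele
$\underline z$ equals $z^{1/N}$ at the infinite places and $1$ elsewhere. A
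unitary Hecke character $\xi$ is \emph{normalized} if $\xi(\underline z)=1$
for all $z$. For such $\xi$, the symbol $\delta(\xi)$ is $1$ or $0$ according
as $\xi$ is trivial or not. Terms carrying a vanishing factor $\delta(\xi)$
are always omitted.

The group $G=\GL_2$ acts on the space $V$ of forms
$x=x_1X^3+x_2X^2Y+x_3XY^2+x_4Y^3$ by
$(gx)(X,Y)=\det(g)^{-1}x((X,Y)g)$. The forms of discriminant zero make up
$S$, and $V'=V\setminus S$. We write $B$ for the lower triangular subgroup,
$U$ for the standard maximal compact subgroup of $G_\A$, and $G^1$ for the
kernel of $|\det|$. Put
\[
 n(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad
 a(t_1,t_2)=\begin{pmatrix}t_1&0\\0&t_2\end{pmatrix},\qquad
 g^\iota=(\det g)^{-1}g.
\]
On $G^1$ we use the Iwasawa coordinates
\begin{equation}\label{eq:iwasawa}
 g=u\,a(\underline\lambda t_1,\underline\lambda^{-1}t_2)\,n(c),
 \qquad u\in U,\quad \lambda>0,\quad t_i\in\A^1,\quad c\in\A,
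\end{equation}
and call $\lambda=\lambda(g)$ the height of $g$. For $\Phi\in\cS(V_\A)$ and
$\mathcal X\in\{V,V',S\}$, let
$\Theta_{\mathcal X,\Phi}(z,g)=\sum_{x\in\mathcal X_k}\Phi(\underline zgx)$.
With the measures of \S\ref{subsec:measures}, the integral twisted by a
function $\varphi$ on $G_k\backslash G_\A$ is
\[
 Z(s,\Phi,\varphi)=\int_{G_\A/G_k}|\det g|^s\varphi(g^{-1})
                   \sum_{x\in V'_k}\Phi(gx)\,dg.
\]

\subsection{The Eisenstein family and the singular integrals}
Let $\eta_1,\eta_2$ be normalized characters, and put $\omega=\eta_1\eta_2$
and $\Delta=\delta(\eta_1)\delta(\eta_2)$. A \emph{flat section} is a family
of smooth right-$U$-finite functions with
\[
 f_\tau(a(t_1,t_2)n(c)h)=\eta_1(t_1)\eta_2(t_2)|t_2/t_1|^{1/2+\tau}f_\tau(h),
\]
whose restriction to $U$ does not depend on $\tau$. We allow $f_\tau$ to be
any finite combination of flat sections with entire coefficients. (For
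coefficients holomorphic only on a domain, restrict $\tau$ to that domain.
The identities we obtain by continuation in $\tau$ are linear in the section,
so they follow from the flat case.) Let
$E_\tau(h)=\sum_{\sigma\in B_k\backslash G_k}f_\tau(\sigma h)$ for
$\Re\tau>1/2$. We always write $\gamma=|\Re\tau|$.

We use two standard facts about $E_\tau$; see \cite[II.1.7, IV.1]{MW}. First,
it continues meromorphically: near any $\tau_0$, some
$(\tau-\tau_0)^rE_\tau(h)$ is continuous in $(\tau,h)$ and holomorphic in
$\tau$. The parameter $\tau_0$ is \emph{regular} if $r=0$ is possible. Second,
the constant term $E_{\mathrm c}(h)=\int_{\A/k}E_\tau(n(b)h)\,db$ is given in
the coordinates \eqref{eq:iwasawa} by
\begin{equation}\label{eq:constant}
 E_{\mathrm c}(g^{-1})=\sum_{\epsilon=\pm1}\lambda^{p_\epsilon}
  \eta_{\epsilon,1}(t_1)^{-1}\eta_{\epsilon,2}(t_2)^{-1}c_\epsilon(\tau,u),
 \qquad p_\epsilon=1+2\epsilon\tau.
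\end{equation}
Here $(\eta_{+,1},\eta_{+,2})=(\eta_{-,2},\eta_{-,1})=(\eta_1,\eta_2)$ and
$c_+(\tau,u)=f_\tau(u^{-1})$. The functions $c_\epsilon(\tau,\cdot)$ vary
meromorphically in a finite-dimensional space of smooth functions on $U$, and
are holomorphic at regular parameters.

A regular $\tau\notin\{\pm\frac12,\pm1,\pm\frac32\}$ is \emph{generic}. We
call $\tau$ \emph{admissible} if it is generic, or if it is regular and
$\Delta=0$. The dual family
$E^\iota_\tau(h)=E_\tau(h^\iota)=\omega(\det h)^{-1}E_\tau(h)$ is induced from
the pair $(\eta_2^{-1},\eta_1^{-1})$ and has the same regular and admissible
parameters.

The cusp regularization of \cite{LT2} is the following. For $T\ge1$, let
$\cF_T\subset G^1/G_k$ be defined by $\lambda(g\sigma)\le T$ for all
$\sigma\in G_k$. Put
\[
 \Phi_\epsilon(x)=\int_Uc_\epsilon(\tau,u)\Phi(ux)\,du,\qquad
 D_\epsilon=C^2\Delta\int_{\A^2}\Phi_\epsilon(0,0,x,v)\,dx\,dv,
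\]
where $C=\vol(\A^1/k^\times)$, and define
\begin{equation}\label{eq:R}
\begin{gathered}
 R^\reg_{\Phi,E_\tau}(z)=\lim_{T\to\infty}\Bigl(
  \int_{\cF_T}E_\tau(g^{-1})\Theta_{S,\Phi}(z,g)\,dg^1-B_T(z)\Bigr),\\
 B_T(z)=z^{-2}\sum_{\epsilon=\pm1}D_\epsilon
              \frac{T^{p_\epsilon+2}}{p_\epsilon+2}.
\end{gathered}
\end{equation}
The regularized singular integral and its dual are
\begin{equation}\label{eq:IJ}
\begin{aligned}
 J^\reg(s,\Phi,E_\tau)&=\int_0^1z^{2s}R^\reg_{\Phi,E_\tau}(z)\frac{dz}z,\\
 I^\reg(s,\Phi,E_\tau)&=\int_0^1z^{2s}R^\reg_{\Phi,E^\iota_\tau}(z^{-1})
                                                          \frac{dz}z.
\end{aligned}
\end{equation}

Fix a nontrivial character $\psi$ of $\A/k$. Given a finite set $\Sigma$
containing the infinite places, we call a function in $\cS(\A^m)$
\emph{standard} if it has the form
$\phi_\Sigma\otimes\bigotimes_{v\notin\Sigma}\one_{\OO_v^m}$. We take $\Sigma$
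so large that $\Phi$ is standard and that, for $v\notin\Sigma$, the characters
$\psi,\eta_1,\eta_2$ are unramified and the flat sections involved are
$U_v$-invariant. Finally, put
\[
\begin{gathered}
 L^\Sigma(w,\pi_\tau\otimes\xi)
    =L^\Sigma(w+\tau,\eta_2\xi)\,L^\Sigma(w-\tau,\eta_1\xi),\\
 \ell(s)=(4s-1)^{\delta(\omega^2)}L^\Sigma(4s,\omega^{-2}).
\end{gathered}
\]
The function $\ell$ is entire and has no zero in $\Re s>1/4$.

\subsection{The main theorem}
We call the pair $(\eta_1,\eta_2)$ \emph{nonresonant} if none of $\eta_1$,
$\eta_2$, $\eta_1^2\eta_2$, $\eta_1\eta_2^2$ is trivial.

\begin{theorem}\label{thm:main}
Let $\Phi\in\cS(V_\A)$ and write $Z=Z(s,\Phi,E_\tau)$.
\begin{enumerate}[\upshape(i)]
\item For regular $\tau$, the integral $Z$ converges absolutely when
$\Re s>5/2+\gamma$. It extends to a meromorphic function of $(s,\tau)$.
\item For generic $\tau$, the poles of $Z$ in $\Re s>1/2+\gamma$ are simple
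and lie among the points
\begin{equation}\label{eq:poles}
 \frac{11}6+\frac\tau3,\qquad \frac{11}6-\frac\tau3,\qquad
 \frac52+\tau,\qquad \frac52-\tau.
\end{equation}
The respective residues, which add when points coincide, vanish unless
$\eta_1\eta_2^2=1$, $\eta_1^2\eta_2=1$, $\eta_2=1$, $\eta_1=1$.
\item For admissible $\tau$, the limit \eqref{eq:R} exists, and the integrals
\eqref{eq:IJ} converge for $\Re s$ large and satisfy the Poisson identity
\eqref{eq:poisson}. They extend meromorphically in $(s,\tau)$. The
nonconstant contribution \eqref{eq:MQ} equals
\begin{equation}\label{eq:euler}
 M^\nc(s)=\frac12\,
 \frac{L^\Sigma(3s-\frac12,\pi_\tau\otimes\omega^{-2})\,
       L^\Sigma(s+\frac12,\pi_\tau\otimes\omega^{-1})}
      {L^\Sigma(4s,\omega^{-2})}\,H_{\Phi,\Sigma}(s,\tau),
\end{equation}
where $H_{\Phi,\Sigma}$ is the integral \eqref{eq:H} over the places in
$\Sigma$.
\item For a nonresonant pair and regular $\tau$, the functions $I^\reg$,
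$\ell J^\reg$, and $\ell Z$ are entire in $s$. In particular, $J^\reg$ and $Z$
are holomorphic in $\Re s>1/4$.
\item Suppose that $\Phi$ vanishes on $S(\A)$. For generic $\tau$, the
function $Z$ has no poles in $\C$ outside \eqref{eq:poles}. For a nonresonant
pair it is entire at every regular $\tau$.
\end{enumerate}
Spectral Laurent coefficients and exceptional values are given by
Propositions~\ref{prop:laurent} and~\ref{prop:exceptional}.
\end{theorem}

Replacing $E_\tau$ by $|\det|^{i\kappa/2}E_\tau$ multiplies each integrand, and
the subtraction, by the constant $z^{-i\kappa}$ on the fiber $|\det g|=z^2$.
This replaces $s$ by $s-i\kappa/2$, so all locations move by $i\kappa/2$.
Theorem~\ref{thm:main} therefore contains \cite[Theorem~1.2]{LT2}. Part (iv)
is stronger than the corresponding assertion there, which gives holomorphy in
$\Re s>\max\{1/4,(1/2+\gamma)/3,\gamma-1/2\}$.

\subsection{Structure of proof and relation to \cite{LT2}}
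Section~\ref{sec:prelim} contains one lattice bound and Tate's formula.
Section~\ref{sec:eis} writes the Whittaker function of $E_\tau$ in terms of a
Schwartz function on $\A^2$ and proves absolute convergence.
Sections~\ref{sec:unfold} and~\ref{sec:constant} evaluate the limit
\eqref{eq:R}, proving its existence in the process.
Section~\ref{sec:nonconstant} is the main step. It exhibits $M^\nc$ as an
integral over $2\times2$ matrices of rank one, and factors such a matrix as a
column times a row. Section~\ref{sec:continuation} applies Poisson summation,
and Section~\ref{sec:exceptional} treats the remaining parameters.

No result of \cite{LT1} or \cite{LT2} is assumed. Besides the two facts
recalled above, we use only reduction theory and Tate's thesis. In particular,
the local theory of \cite[Section~7]{LT2} is not needed. There are no
asymptotics of local Whittaker functions, recurrences at finite places, Taylor
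subtractions on sectors, or tensor products of meromorphic distributions. The
cusp asymptotics of the singular theta series in \cite[Section~4]{LT2} are not
needed either.

The outline, through Poisson summation and singular orbits, is that of Shintani
and Wright. The evaluation of the constant terms, the unfolding in
Proposition~\ref{prop:unfold}, and the expansions in
Section~\ref{sec:exceptional} are condensed forms of computations in
\cite{LT1,LT2}. The geometry behind Lemma~\ref{lem:cutoff} is Zagier's
\cite{Zagier}; see \cite[Section~4.3]{MV} for adelic regularization.
Lemma~\ref{lem:godement} is the classical device of Godement sections
\cite[Section~3]{JL}, \cite[Section~19]{Jacquet}. Our change of variables is an
adelic form of the elementary parametrization of the integer solutions of
$xy=x'y'$. That parametrization explains Ramanujan's formula \cite{Ramanujan}
for $\sum\sigma_a(n)\sigma_b(n)n^{-s}$ as a product of four zeta functions
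divided by a fifth; see also Motohashi \cite{Motohashi} for a proof of that
formula without Euler products. The point here is that, with a smooth cutoff in
place of coprimality, the parametrization works at every place and for every
test function.

\section{Measures, lattice sums, and Tate integrals}\label{sec:prelim}

\subsection{Measures and reduction theory}\label{subsec:measures}
Our normalizations agree with \cite{LT2}. Additive measures are self-dual for
$\psi$. At a finite place $\OO_v^\times$ has volume one. At an infinite place
$\dt t$ is $d|t|_v/|t|_v$ times the probability measure on $\{|t|_v=1\}$. The
product measure on $\A^\times$ is $dz/z$ times a measure on $\A^1$, and
discrete groups carry counting measure. With $\vol(U)=1$, we take
\begin{equation}\label{eq:haar}
 dg=\tfrac12\,du\,dc\,\dt t_1\,\dt t_2
 \qquad\bigl(g=u\,n(c)\,a(t_1,t_2),\ t_i\in\A^\times\bigr).
\end{equation}
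Equivalently, $dg=(dz/z)\,dg^1$ for $g=\underline zg^1$, where in the
coordinates \eqref{eq:iwasawa}
\[
 dg^1=\lambda^{-2}\frac{d\lambda}\lambda\,du\,\dt t_1\,\dt t_2\,dc.
\]
On $G^1/B_k$ one integrates over $t_i\in\A^1/k^\times$ and $c\in\A/k$. By
reduction theory \cite[Section~10]{JL}, the quotient $G^1/G_k$ is covered by a
Siegel set, on which $\lambda\ge\lambda_0>0$ and $t_1,t_2,c$ lie in compact
sets. In particular, $\cF_T$ is relatively compact.

\subsection{A lattice bound}
\begin{lemma}\label{lem:lattice}
Let $\phi\in\cS(\A^m)$ and let $\Omega\subset\GL_m(\A)$ be compact. There is a
bounded integrable function $\rho\ge0$ on $\A$ such that
$|\phi(gx)|\le\prod_i\rho(x_i)$ for $g\in\Omega$, and such that for every
$A\ge1$
\[
 \theta(r):=\sup_{|t|=r}\sum_{\alpha\in k^\times}\rho(t\alpha)\ll_Ar^{-A}
 \qquad(r>0).
\]
\end{lemma}
\begin{proof}
Let $\rho_0(R)$ be the supremum of $|\phi(gx)|^{1/m}$ over $g\in\Omega$ and
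$\max_i\|x_{i,\infty}\|\ge R$. It is bounded and rapidly decreasing. Take
$\rho(x)=\rho_0(\|x_\infty\|)\one_K(x_f)$, with $K$ a large compact open
subgroup of the finite adeles.

Modulo $k^\times$, we may assume that $t/\underline r$ lies in a fixed compact
set. The contributing $\alpha$ then lie in a fixed lattice of
$k_\infty\simeq\R^N$, and $\|t_\infty\alpha\|\gg r^{1/N}\|\alpha\|$. The number
of nonzero lattice points of norm at most $R$ is $O(R^N)$ and is zero for small
$R$, so it is $O(R^{NA})$ for all $R>0$. Thus $O(2^{jNA}r^{-A})$ terms have
$\|t_\infty\alpha\|\le2^j$. Sum over $j\ge0$, using the decay of $\rho_0$.
\end{proof}

\subsection{Tate integrals}
For $\phi\in\cS(\A)$ and normalized $\xi$, the integral
$\zeta(\phi,\xi,w)=\int_{\A^\times}\phi(x)\xi(x)|x|^w\dt x$ converges for
$\Re w>1$. For any $r>0$ it is continued by
\begin{equation}\label{eq:tate}
\begin{split}
 \zeta(\phi,\xi,w)={}&\int_{|x|\ge r}\phi(x)\xi(x)|x|^w\dt x
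   +\int_{|x|\ge1/r}\widehat\phi(x)\xi(x)^{-1}|x|^{1-w}\dt x\\
  &+C\delta(\xi)\Bigl(\frac{\widehat\phi(0)\,r^{w-1}}{w-1}
                         -\frac{\phi(0)\,r^w}{w}\Bigr).
\end{split}
\end{equation}
For $r=1$ this is Tate's formula \cite[Section~4.4]{Tate}, and the general case
follows by applying it to $\phi(\underline r\,\cdot)$. Both integrals are entire
in $w$. The second tends to zero as $r\to0$, locally uniformly in $w$.

\begin{lemma}\label{lem:multitate}
Let $\Psi\in\cS(\A^m)$ and let $\xi_1,\dots,\xi_m$ be normalized. The function
\[
 \prod_{i=1}^m\bigl(w_i(w_i-1)\bigr)^{\delta(\xi_i)}
 \int_{(\A^\times)^m}\Psi(r_1,\dots,r_m)
       \prod_{i=1}^m\xi_i(r_i)|r_i|^{w_i}\dt r_i,
\]
defined by an absolutely convergent integral when all $\Re w_i>1$, extends to
an entire function on $\C^m$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:lattice} gives convergence, and allows us to apply
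\eqref{eq:tate} with $r=1$ to one variable after another. The result is a
finite sum. In each term, some of the indices $i$ contribute a constant
multiple of $\delta(\xi_i)/w_i$ or of $\delta(\xi_i)/(w_i-1)$. The other
variables are integrated over $|r_j|\ge1$ against a Schwartz function, namely a
partial Fourier transform of $\Psi$ restricted to a coordinate subspace. By
Lemma~\ref{lem:lattice}, these integrals converge locally uniformly on $\C^m$.
\end{proof}

\section{The Whittaker function and absolute convergence}\label{sec:eis}

Put $E_{\mathrm n}=E_\tau-E_{\mathrm c}$ and
$W_\tau(h)=\int_{\A/k}E_\tau(n(b)h)\psi(b)\,db$. The function $W_\tau$ has
central character $\omega$ and satisfies $W_\tau(n(b)h)=\psi(-b)W_\tau(h)$.
Fourier expansion on $\A/k$ gives
\begin{equation}\label{eq:fourier}
 E_{\mathrm n}(h)=\sum_{\alpha\in k^\times}W_\tau(a(1,\alpha)h),
\end{equation}
and Lemma~\ref{lem:decay} will show that the series converges absolutely.

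Let $\|\cdot\|_v$ be the $U_v$-invariant norm on $k_v^2$ with
$\|(r,0)\|_v=|r|_v$. At each place fix a nonnegative function
$\nu_v\in C_c^\infty(k_v^2\setminus\{0\})$, depending only on the norm, such that
\begin{equation}\label{eq:nu}
 \int_{k_v^\times}\nu_v(r\br)\,\dt r=1\qquad(\br\in k_v^2\setminus\{0\}).
\end{equation}
At a finite place we take the characteristic function of $\|\br\|_v=1$. Write
$k_\Sigma=\prod_{v\in\Sigma}k_v$ and $\nu_\Sigma=\prod_{v\in\Sigma}\nu_v$, and
regard $k_\Sigma^\times$ as a subgroup of $\A^\times$. Put
\[
\begin{gathered}
 \mu_1=\eta_1|\cdot|^{1/2-\tau},\qquad \mu_2=\eta_2|\cdot|^{1/2+\tau},\\
 m(\tau)=L^\Sigma(1+2\tau,\eta_2/\eta_1)
          \int_{k_\Sigma^\times}\nu_\Sigma(r,0)|r|^{2\tau}\dt r.
\end{gathered}
\]
The function $m$ is meromorphic, and is nonzero for real $\tau>0$.

\begin{lemma}\label{lem:godement}
For a flat section there are standard functions $\phi_u\in\cS(\A^2)$,
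independent of $\tau$ and varying smoothly with $u\in U$ in a
finite-dimensional space, such that for $\Re\tau>1/2$
\begin{equation}\label{eq:godement}
 m(\tau)\,W_\tau(a(1,t)u^{-1})
 =\int_{\A^\times}\phi_u(x',t/x')\,\mu_1(x')\,\mu_2(t/x')\,\dt x'.
\end{equation}
\end{lemma}
\begin{proof}
The translates $f_\tau(\cdot\,u^{-1})$ are flat and span a finite-dimensional
space. It is therefore enough to treat $u=1$, with $\phi_1$ linear in the
section.

On $\SL_2(\A)$, the value $f_\tau(h)$ depends only on the first row $\br$ of
$h$. Call it $f^\flat_\tau(\br)$. Then
$f^\flat_\tau(r\br)=|r|^{-1}(\mu_1/\mu_2)(r)f^\flat_\tau(\br)$ for
$r\in\A^\times$. On rows of norm one at every $v\notin\Sigma$, the function
$f^\flat_0$ depends only on $\br_\Sigma$. Let $\phi^0$ be the standard function
with $\Sigma$-component $\nu_\Sigma f_0^\flat$. We claim that
\[
 \int_{\A^\times}\phi^0(r\br)\,|r|\,(\mu_2/\mu_1)(r)\,\dt r
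   =m(\tau)f^\flat_\tau(\br).
\]
Both sides have the same homogeneity, so we may assume $\|\br\|_v=1$ for all
$v$. The left side then factors as $m(\tau)f^\flat_0(\br)$, and
$f^\flat_0(\br)=f^\flat_\tau(\br)$ by flatness. This proves the claim.

By the Bruhat decomposition,
\[
 W_\tau(a(1,t))=\int_\A f_\tau\begin{pmatrix}b&t\\-1&0\end{pmatrix}\psi(b)\,db
   =\mu_2(t)\int_\A f^\flat_\tau(b,t)\psi(b)\,db.
\]
Insert the claim and substitute $b\mapsto b/r$. The double integral converges
absolutely because $2\Re\tau>1$. With $x'=1/r$ we obtain \eqref{eq:godement}
for $\phi_1(x',y')=\int_\A\phi^0(b,y')\psi(bx')\,db$.
\end{proof}

From now on, all estimates are locally uniform in the regular parameter $\tau$.

\begin{lemma}\label{lem:decay}
Formula \eqref{eq:godement} holds for all $\tau$, as an identity of meromorphic
functions. For any section, regular $\tau$, and $A>1+2\gamma$,
\[
 \sum_{\alpha\in k^\times}|W_\tau(a(1,\alpha t)u^{-1})|\ll_A|t|^{-A/2}
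 \qquad(t\in\A^\times,\ u\in U).
\]
\end{lemma}
\begin{proof}
Write $|t|=\lambda^2$ and $|x'|=\lambda r$. On the right of
\eqref{eq:godement}, replace $t$ by $\alpha t$, take absolute values, sum over
$\alpha$, and fold $x'$ modulo $k^\times$. By Lemma~\ref{lem:lattice} and the
symmetry $r\mapsto1/r$, the result is
\[
 \ll\lambda\int_1^\infty\theta(\lambda r)\,\theta(\lambda/r)\,r^{2\gamma}
      \frac{dr}r
 \ll\lambda\int_1^\infty(\lambda r)^{-A}\,\frac r\lambda\,r^{2\gamma}\frac{dr}r
 \ll\lambda^{-A}.
\]
So the right side of \eqref{eq:godement} is entire in $\tau$, which proves the
first assertion. By linearity, the bound holds away from the zeros of $m$. Near
any regular parameter $W_\tau$ is holomorphic, and Cauchy's formula carries the
bound from a small circle avoiding those zeros to its interior.
\end{proof}

In the coordinates \eqref{eq:iwasawa} we have
$|W_\tau(a(1,\alpha)g^{-1})|=|W_\tau(a(1,\alpha t)u^{-1})|$ with
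$t=\underline\lambda^2t_1/t_2$. Hence, for every $A>1+2\gamma$ and all
$\lambda>0$,
\begin{equation}\label{eq:decay}
 |E_{\mathrm n}(g^{-1})|\le\sum_{\alpha\in k^\times}
        |W_\tau(a(1,\alpha)g^{-1})|\ll_A\lambda^{-A}.
\end{equation}

\begin{lemma}\label{lem:convergence}
For regular $\tau$, the integral
\[
 \mathcal N(z)=\int_{G^1/G_k}E_\tau(g^{-1})\Theta_{V',\Phi}(z,g)\,dg^1
\]
converges absolutely. So does $Z=\int_0^\infty z^{2s}\mathcal N(z)\,dz/z$ for
$\Re s>5/2+\gamma$, and so does
$Z_+(s,\Phi,E_\tau)=\int_1^\infty z^{2s}\mathcal N(z)\,dz/z$ for all $s$. Both
are holomorphic in $(s,\tau)$ in these regions.
\end{lemma}
\begin{proof}
On the Siegel set,
$g\,a(\underline\lambda^{-1},\underline\lambda)
=u\,a(t_1,t_2)\,n(\underline\lambda^{-2}c)$ stays in a compact set. The element
$\underline z\,a(\underline\lambda,\underline\lambda^{-1})$ scales the four
coordinates of $V$ by ideles of norms $z\lambda^3$, $z\lambda$, $z/\lambda$,
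$z/\lambda^3$. A nonsingular form has $(x_1,x_2)\ne(0,0)$. For $A\ge2$,
Lemma~\ref{lem:lattice} therefore gives
\[
\begin{split}
 \sum_{x\in V'_k}|\Phi(\underline zgx)|
 &\ll\bigl(\theta(z\lambda^3)+\theta(z\lambda)
          +\theta(z\lambda^3)\theta(z\lambda)\bigr)
     \Bigl(1+\frac\lambda z\Bigr)\Bigl(1+\frac{\lambda^3}z\Bigr)\\
 &\ll(z\lambda)^{-A}\lambda^4(1+z^{-2}).
\end{split}
\]
By \eqref{eq:constant} and \eqref{eq:decay}, we have
$E_\tau(g^{-1})\ll\lambda^{1+2\gamma}$ on the Siegel set. Thus $\mathcal N(z)$,
formed with absolute values, is $O(z^{-A}+z^{-A-2})$ for every $A>3+2\gamma$.
Take $A$ close to $3+2\gamma$ for $z\le1$, and $A$ large for $z\ge1$.
\end{proof}

\section{Unfolding the truncated integral}\label{sec:unfold}

\begin{lemma}\label{lem:cutoff}
Let $T\ge1$. Each $g\in G^1$ has $\lambda(g\sigma)>T$ for at most one
$\sigma\in G_k/B_k$. If a function $f$ on $G^1/B_k$ is integrable over
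$\{\lambda\le T\}$, then
\[
 \Bigl|\int_{\cF_T}\sum_{\sigma\in G_k/B_k}f(g\sigma)\,dg^1
       -\int_{\lambda\le T}f\,dg^1\Bigr|\le\int_{\lambda<1/T}|f|\,dg^1,
\]
where the last two integrals are taken in $G^1/B_k$.
\end{lemma}
\begin{proof}
Let $e_2$ be the column vector with entries $0,1$. Then
$\lambda(g)^{-1}=\prod_v\|g_ve_2\|_v$. For $\sigma\in G_k\setminus B_k$, the
determinant $\det(ge_2,g\sigma e_2)$ has idele norm one. Hadamard's inequality
at each place gives $\lambda(g)\lambda(g\sigma)\le1$. This proves the first
assertion, and also the inequalities
\[
 \one_{\{1/T\le\lambda\le T\}}\le\one_{\cF_T}\le\one_{\{\lambda\le T\}}
 \qquad\text{on }G^1/B_k.
\]
The integral over $\cF_T$ unfolds to $\int_{G^1/B_k}\one_{\cF_T}f\,dg^1$, and the
estimate follows.
\end{proof}

\begin{lemma}\label{lem:zero}
For $T\ge1$ we have, meromorphically in $\tau$,
\[
 \int_{\cF_T}E_\tau(g^{-1})\,dg^1=C^2\Delta\sum_{\epsilon=\pm1}
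   \frac{T^{p_\epsilon-2}}{p_\epsilon-2}\int_Uc_\epsilon(\tau,u)\,du.
\]
\end{lemma}
\begin{proof}
We may assume $\Re\tau>1/2$. For $T'>T$, Lemma~\ref{lem:cutoff} identifies
$\cF_{T'}\setminus\cF_T$ with $\{T<\lambda\le T'\}\subset G^1/B_k$. Integrating
\eqref{eq:constant} over this set shows that the difference of the two sides is
independent of $T$. Now apply Lemma~\ref{lem:cutoff} to $f(g)=f_\tau(g^{-1})$.
As $T\to\infty$, the left side equals the term with $\epsilon=+1$ up to $o(1)$.
The term with $\epsilon=-1$ tends to zero, so the difference is zero.
\end{proof}

\section{The constant terms and the finite part}\label{sec:constant}

A nonzero singular form has a unique repeated root, which is rational. The
plane $x_1=x_2=0$ consists of the forms divisible by $Y^2$, and its stabilizer
is $B$. Hence
\begin{equation}\label{eq:orbits}
 \Theta_{S,\Phi}(z,g)=\Phi(0)+\sum_{\sigma\in G_k/B_k}
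        (\Theta_1+\Theta_2)(z,g\sigma),
\end{equation}
where
\[
 \Theta_1(z,g)=\sum_{\beta\in k^\times}\Phi(\underline zg(0,0,0,\beta)),\qquad
 \Theta_2(z,g)=\sum_{\alpha\in k^\times,\ \beta\in k}
                 \Phi(\underline zg(0,0,\alpha,\beta)).
\]
In the coordinates \eqref{eq:iwasawa}, put
$x=\underline z\,\underline\lambda^{-1}t_2$ and
$y=\underline z\,\underline\lambda^{-3}t_2^2/t_1$. Then
$\underline zg(0,0,\alpha,\beta)=u(0,0,x\alpha,y(c\alpha+\beta))$. So $\Theta_1$
does not depend on $c$, and
\begin{equation}\label{eq:averages}
\begin{aligned}
 \Theta_1&=\sum_{\beta\in k^\times}\Phi(u(0,0,0,y\beta))
      \ll\theta(z/\lambda^3),\\
 \int_{\A/k}\Theta_2\,dc&=\frac{\lambda^3}z\sum_{\alpha\in k^\times}
      \int_\A\Phi(u(0,0,x\alpha,v))\,dv\ll\frac{\lambda^3}z\,\theta(z/\lambda).
\end{aligned}
\end{equation}
The two bounds also hold with $|\Phi|$ in place of $\Phi$. Define
\begin{equation}\label{eq:MQ}
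\begin{gathered}
 R^\nc(z)=\int_{G^1/B_k}E_{\mathrm n}(g^{-1})\Theta_2(z,g)\,dg^1,\\
 M^\nc(s)=\int_0^\infty z^{2s}R^\nc(z)\frac{dz}z,\qquad
 Q(s,\Phi,E_\tau)=\int_1^\infty z^{2s}R^\nc(z)\frac{dz}z.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:nc}
Let $\tau$ be regular. The integral $R^\nc(z)$ converges for $z>0$, the integral
$M^\nc$ for $\Re s>1+\gamma$, and $Q$ for all $s$. This remains true when every
term of \eqref{eq:fourier} and of $\Theta_2$ is replaced by its absolute value.
In these regions $M^\nc$ and $Q$ are holomorphic in $(s,\tau)$.
\end{lemma}
\begin{proof}
Let $A>2+2\gamma$. Use $\theta(z/\lambda)\ll(z/\lambda)^{1-A}$ in
\eqref{eq:averages}, and use \eqref{eq:decay} with the exponents $A\pm1$. Then
$R^\nc(z)$, formed with absolute values, is
\[
 \ll z^{-A}\int_0^\infty\min(\lambda^{1-A},\lambda^{-1-A})\,\lambda^A
       \frac{d\lambda}\lambda\ll z^{-A}\qquad(z>0).
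\]
Take $A$ close to $2+2\gamma$ for $z\le1$, and $A$ large for $z\ge1$.
\end{proof}

Put $u_\epsilon=(2-p_\epsilon)/3$, and introduce the one-variable tests
\[
 \Phi_{\epsilon,1}(y)=\Phi_\epsilon(0,0,0,y),\qquad
 \Phi_{\epsilon,2}(x)=\int_\A\Phi_\epsilon(0,0,x,v)\,dv.
\]
The triple-root and double-root coefficients are the meromorphic functions of
$\tau$ given by
\begin{equation}\label{eq:ad}
\begin{aligned}
 a_\epsilon(\Phi,E_\tau)&=\tfrac13C\,\delta(\eta_{\epsilon,1}^2\eta_{\epsilon,2})\,
       \zeta(\Phi_{\epsilon,1},\eta_{\epsilon,1},u_\epsilon),\\
 d_\epsilon(\Phi,E_\tau)&=C\,\delta(\eta_{\epsilon,1})\,
       \zeta(\Phi_{\epsilon,2},\eta_{\epsilon,2}^{-1},-p_\epsilon-1).
\end{aligned}
\end{equation}
They are holomorphic at admissible parameters.

\begin{proposition}\label{prop:R}
For admissible $\tau$, the limit \eqref{eq:R} exists, locally uniformly in
$(z,\tau)$, and
\begin{equation}\label{eq:Rformula}
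 R^\reg_{\Phi,E_\tau}(z)=\sum_{\epsilon=\pm1}
   \bigl(a_\epsilon z^{-u_\epsilon}+d_\epsilon z^{p_\epsilon}\bigr)+R^\nc(z).
\end{equation}
\end{proposition}
\begin{proof}
As $\lambda\to0$, the function $E_\tau(g^{-1})$ grows at most like a power of
$1/\lambda$, while the bounds \eqref{eq:averages} decrease faster than any
power. So Lemma~\ref{lem:cutoff} applies to \eqref{eq:orbits}, and the
truncated integral in \eqref{eq:R} equals
\[
 \Phi(0)\int_{\cF_T}E_\tau(g^{-1})\,dg^1
 +\int_{\lambda\le T}(E_{\mathrm c}+E_{\mathrm n})(g^{-1})\,
            (\Theta_1+\Theta_2)\,dg^1+o(1).
\]
The product $E_{\mathrm n}\Theta_1$ has integral zero in $c$, and the integral
of $E_{\mathrm n}\Theta_2$ tends to $R^\nc(z)$.

For the remaining terms fix a branch $\epsilon$, write $p=p_\epsilon$, and put
\[
 (b_0,b_1,b_2)=C^2\Delta\Bigl(\Phi_\epsilon(0)\frac{T^{p-2}}{p-2},\
   \frac{\Phi_{\epsilon,2}(0)}{z}\frac{T^{p+1}}{p+1},\
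   \frac{\widehat\Phi_{\epsilon,2}(0)}{z^2}\frac{T^{p+2}}{p+2}\Bigr),
\]
where $\widehat\Phi_{\epsilon,i}$ is the Fourier transform of
$\Phi_{\epsilon,i}$. Note that
$\widehat\Phi_{\epsilon,1}(0)=\Phi_{\epsilon,2}(0)$. By Lemma~\ref{lem:zero},
the zero form contributes $b_0$.

In the integral of $E_{\mathrm c}\Theta_1$, replace $(\lambda,t_1)$ by $y$. The
character in \eqref{eq:constant} becomes
$\eta_{\epsilon,1}(y)(\eta_{\epsilon,1}^2\eta_{\epsilon,2})(t_2)^{-1}$, and
$\lambda^{p-2}=(|y|/z)^{u_\epsilon}$. After integration in $u$ and $t_2$, the
contribution is
\[
 \frac C3\delta(\eta_{\epsilon,1}^2\eta_{\epsilon,2})z^{-u_\epsilon}
 \int_{|y|\ge z/T^3}\Phi_{\epsilon,1}(y)\eta_{\epsilon,1}(y)|y|^{u_\epsilon}\dt y.
\]
By \eqref{eq:tate}, this is $a_\epsilon z^{-u_\epsilon}+b_1-b_0+o(1)$.

In the integral of $E_{\mathrm c}\Theta_2$, use \eqref{eq:averages} and replace
$(\lambda,t_2)$ by $x$. Since $z^{-1}\lambda^{p+1}=z^p|x|^{-p-1}$, integration in
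$u$ and $t_1$ leaves
\[
 C\delta(\eta_{\epsilon,1})z^p
 \int_{|x|\ge z/T}\Phi_{\epsilon,2}(x)\eta_{\epsilon,2}(x)^{-1}|x|^{-p-1}\dt x.
\]
By \eqref{eq:tate}, this is $d_\epsilon z^p+b_2-b_1+o(1)$. The powers of $T$
telescope to $b_2$, which is the term of $B_T(z)$ with index $\epsilon$.
\end{proof}

\section{The nonconstant term as a Tate integral}\label{sec:nonconstant}

Put
\[
 F_u(x,y)=\int_\A\Phi(u(0,0,x,v))\psi(yv)\,dv,\qquad
 \vartheta_1=\omega^{-2}|\cdot|^{3s-1},\qquad \vartheta_2=\omega^{-1}|\cdot|^s.
\]

\begin{proposition}\label{prop:unfold}
For regular $\tau$ and $\Re s>1+\gamma$,
\begin{equation}\label{eq:unfolded}
 2M^\nc(s)=\int_U\int_{(\A^\times)^2}F_u(x,y)\,W_\tau(a(1,xy)u^{-1})\,
     \vartheta_1(x)\vartheta_2(y)\,\dt x\,\dt y\,du.
\end{equation}
\end{proposition}
\begin{proof}
Let $e=(0,0,1,0)$. For $b=n(c)a(\alpha_1,\alpha_2)\in B_k$ we have
$be=(0,0,\alpha_2,c\alpha_2)$ and
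$W_\tau(b^{-1}h)=W_\tau(a(1,\alpha_1/\alpha_2)h)$. So the product of the series
for $E_{\mathrm n}(g^{-1})$ and $\Theta_2(z,g)$ is
$\sum_{b\in B_k}W_\tau((gb)^{-1})\Phi(\underline zgbe)$. By Lemma~\ref{lem:nc}
we may unfold:
\[
 M^\nc(s)=\int_{G_\A}|\det g|^sW_\tau(g^{-1})\Phi(ge)\,dg.
\]
Write $g=u\,n(v/x)\,a(x^2y,x)$. Then $ge=u(0,0,x,v)$ and
\[
 W_\tau(g^{-1})=\psi(yv)\,\omega(x^2y)^{-1}\,W_\tau(a(1,xy)u^{-1}).
\]
By \eqref{eq:haar}, $dg=\frac12|x|^{-1}du\,dv\,\dt x\,\dt y$. Integration in $v$
gives the formula.
\end{proof}

The factor at $\Sigma$ in Theorem~\ref{thm:main} is the corresponding integral
over $k_\Sigma^\times$:
\begin{equation}\label{eq:H}
 H_{\Phi,\Sigma}(s,\tau)=\int_U\int_{(k_\Sigma^\times)^2}F_u(x,y)\,
   W_\tau(a(1,xy)u^{-1})\,\vartheta_1(x)\vartheta_2(y)\,\dt x\,\dt y\,du.
\end{equation}
Expanding $W_\tau(\cdot\,u^{-1})$ in a basis of $U$-translates gives the finite
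sum by which it is defined in \cite{LT2}. By Lemma~\ref{lem:decay}, it converges
absolutely and is holomorphic for regular $\tau$ and $\Re s>1/2+\gamma$.

Define four quasicharacters $\chi_i=\xi_i|\cdot|^{w_i}$, with $\xi_i$
normalized, by
\begin{equation}\label{eq:chi}
\begin{aligned}
 \chi_1&=\vartheta_1\mu_1=(\eta_1\eta_2^2)^{-1}|\cdot|^{3s-1/2-\tau},&\quad
 \chi_2&=\vartheta_2\mu_2=\eta_1^{-1}|\cdot|^{s+1/2+\tau},\\
 \chi_3&=\vartheta_1\mu_2=(\eta_1^2\eta_2)^{-1}|\cdot|^{3s-1/2+\tau},&
 \chi_4&=\vartheta_2\mu_1=\eta_2^{-1}|\cdot|^{s+1/2-\tau}.
\end{aligned}
\end{equation}
The product of their partial $L$-functions is the numerator in
\eqref{eq:euler}, and $\chi_1\chi_2=\omega^{-2}|\cdot|^{4s}$.

\begin{proposition}\label{prop:key}
Let $\tau$ be regular and $\Re s>1+\gamma$. Then \eqref{eq:euler} holds. For a
flat section there is moreover a function $\Psi\in\cS(\A^4)$, independent of
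$(s,\tau)$, such that
\begin{equation}\label{eq:key}
 2m(\tau)L^\Sigma(4s,\omega^{-2})M^\nc(s)
 =\int_{(\A^\times)^4}\Psi(r_1,r_2,r_3,r_4)\prod_{i=1}^4\chi_i(r_i)\,\dt r_i.
\end{equation}
\end{proposition}
\begin{proof}
By linearity and continuity, we may assume that the section is flat and that
$\tau$ is neither a zero nor a pole of $m$. Put
\[
 \Xi\begin{pmatrix}x&x'\\y'&y\end{pmatrix}=\int_UF_u(x,y)\,\phi_u(x',y')\,du.
\]
This is a standard Schwartz function on $2\times2$ matrices. Inserting
\eqref{eq:godement} in \eqref{eq:unfolded} gives, with $y'=xy/x'$,
\begin{equation}\label{eq:cone}
 2m(\tau)M^\nc(s)=\int_{(\A^\times)^3}
  \Xi\begin{pmatrix}x&x'\\y'&y\end{pmatrix}
  \vartheta_1(x)\vartheta_2(y)\mu_1(x')\mu_2(y')\,\dt x\,\dt y\,\dt x'.
\end{equation}
The computation below, carried out with absolute values, shows that this
integral converges absolutely, because all $\Re w_i>1$. It is the product of a
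factor $\mathcal I_\Sigma$ and factors $\mathcal I_v$ for $v\notin\Sigma$. When
$t\in k_\Sigma^\times$, the places outside $\Sigma$ contribute $1$ to the right
side of \eqref{eq:godement}. Hence
$\mathcal I_\Sigma=m(\tau)H_{\Phi,\Sigma}(s,\tau)$.

Let $\bullet$ stand for $\Sigma$ or for one place $v\notin\Sigma$. In
$\mathcal I_\bullet$, insert the identity
$1=\int_{k_\bullet^\times}\nu_\bullet(r_1,r_1y/x')\,\dt r_1$ from
\eqref{eq:nu}. The matrix in \eqref{eq:cone} has rank one, and we substitute
\[
 \begin{pmatrix}x&x'\\y'&y\end{pmatrix}
 =\begin{pmatrix}r_1\\r_2\end{pmatrix}\begin{pmatrix}r_3&r_4\end{pmatrix},
 \qquad r_2=\frac{r_1y}{x'},\quad r_3=\frac x{r_1},\quad r_4=\frac{x'}{r_1}.
\]
This substitution preserves Haar measure on $(k_\bullet^\times)^4$. By
\eqref{eq:chi}, it gives
\[
 \mathcal I_\bullet=\int_{(k_\bullet^\times)^4}\Psi_\bullet
          \prod_{i=1}^4\chi_i(r_i)\,\dt r_i,\qquad
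 \Psi_\bullet=\nu_\bullet(r_1,r_2)\,
   \Xi_\bullet\begin{pmatrix}r_1r_3&r_1r_4\\r_2r_3&r_2r_4\end{pmatrix}.
\]
At each place the matrix has norm $\|(r_1,r_2)\|_v\|(r_3,r_4)\|_v$, and the first
factor is bounded above and below on the support of $\nu_v$. Differentiation
introduces only polynomial factors. Therefore $\Psi_\bullet$ is a
Schwartz--Bruhat function on $k_\bullet^4$.

For $v\notin\Sigma$, with uniformizer $\varpi$, we have explicitly
$\Psi_v=(\one_{\OO_v^2}-\one_{\varpi\OO_v^2})\otimes\one_{\OO_v^2}$. Thus
\[
 \mathcal I_v=\bigl(1-\chi_1\chi_2(\varpi)\bigr)
              \prod_{i=1}^4\bigl(1-\chi_i(\varpi)\bigr)^{-1}.
\]
Multiplying the factors proves \eqref{eq:euler}. It also proves \eqref{eq:key},
with $\Psi$ the standard function whose $\Sigma$-component is $\Psi_\Sigma$.
\end{proof}

We say that a meromorphic function $X(s,\tau)$ \emph{has only spectral poles} if
every $\tau_0$ is the center of a disc $D$ such that some $(\tau-\tau_0)^rX$ is
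holomorphic on $\C\times D$. The Laurent coefficients of $X$ at $\tau_0$ are then
entire in $s$. The functions $Z_+$ and $Q$ are examples: apply
Lemmas~\ref{lem:convergence} and~\ref{lem:nc} to the section
$(\tau-\tau_0)^rf_\tau$, for which $\tau_0$ is regular when $r$ is large.

\begin{lemma}\label{lem:removal}
If $X$ has only spectral poles and is holomorphic near one point
$(s_0,\tau_0)$, then it is holomorphic near the whole line $\tau=\tau_0$.
\end{lemma}
\begin{proof}
Its Laurent coefficients of negative index are entire and vanish near $s_0$.
\end{proof}

\begin{proposition}\label{prop:M}
Put $\Pi(s,\tau)=\prod_{i=1}^4(w_i(w_i-1))^{\delta(\xi_i)}$. Then $M^\nc$ extends
meromorphically in $(s,\tau)$. The product $\ell\,\Pi M^\nc$ has only spectral
poles, and is holomorphic wherever $\tau$ is regular.
\end{proposition}
\begin{proof}
By \eqref{eq:key}, Lemma~\ref{lem:multitate}, and linearity, the function
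$m(\tau)\,\ell\,\Pi M^\nc$ is entire in $(s,\tau)$. At a regular parameter,
$M^\nc$ is holomorphic for $\Re s$ large by Lemma~\ref{lem:nc}. Apply
Lemma~\ref{lem:removal}.
\end{proof}

In particular, \eqref{eq:euler} continues $H_{\Phi,\Sigma}$, and holds everywhere
as an identity of meromorphic functions.

\section{Poisson summation and the continuation theorem}\label{sec:continuation}

Define
\[
 P(s,\Phi,E_\tau)=\sum_{\epsilon=\pm1}\Bigl(
   \frac{a_\epsilon(\Phi,E_\tau)}{2s-u_\epsilon}
  +\frac{d_\epsilon(\Phi,E_\tau)}{2s+p_\epsilon}\Bigr).
\]
For admissible $\tau$, integrate \eqref{eq:Rformula} term by term. The integral
$J^\reg$ converges for $\Re s>1+\gamma$, the integral $I^\reg$ converges for
$\Re s>1/2+\gamma$, and
\begin{equation}\label{eq:IJformula}
\begin{aligned}
 J^\reg(s,\Phi,E_\tau)&=M^\nc(s)-(Q-P)(s,\Phi,E_\tau),\\
 I^\reg(s,\Phi,E_\tau)&=(Q-P)(-s,\Phi,E^\iota_\tau).
\end{aligned}
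\end{equation}

Let $\widehat\Phi(y)=\int_{V_\A}\Phi(x)\psi([x,y])\,dx$, with the self-dual
measure for Shintani's pairing
$[x,y]=x_1y_4-\frac13x_2y_3+\frac13x_3y_2-x_4y_1$. This pairing satisfies
$[gx,g^\iota y]=[x,y]$, and $g$ acts on $V$ with determinant $(\det g)^2$.

\begin{proposition}\label{prop:poisson}
For admissible $\tau$ and $\Re s>5/2+\gamma$,
\begin{equation}\label{eq:poisson}
\begin{split}
 Z(s,\Phi,E_\tau)={}&Z_+(s,\Phi,E_\tau)+Z_+(2-s,\widehat\Phi,E_\tau^\iota)\\
   &+I^\reg(s-2,\widehat\Phi,E_\tau)-J^\reg(s,\Phi,E_\tau).
\end{split}
\end{equation}
\end{proposition}
\begin{proof}
A star will mark the quantities attached to $(\widehat\Phi,E^\iota_\tau)$. For
$g\in G^1$, Poisson summation gives
$\Theta_{V,\Phi}(z,g)=z^{-4}\Theta_{V,\widehat\Phi}(z^{-1},g^\iota)$. The
involution $\iota$ preserves $G_k$, the measure, and the height, and hence
$\cF_T$. Integrate against $E_\tau(g^{-1})$ over $\cF_T$. By
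Lemma~\ref{lem:convergence} and Proposition~\ref{prop:R},
\[
 (\mathcal N+R^\reg+B_T)(z)
   =z^{-4}(\mathcal N^*+R^{\reg,*}+B^*_T)(z^{-1})+o(1)
\]
as $T\to\infty$. In particular,
$\sum_\epsilon(D_\epsilon-D^*_\epsilon)T^{3+2\epsilon\tau}/(3+2\epsilon\tau)$
stays bounded. For regular $\tau\in(0,\frac12)$ the two exponents are positive
and distinct, so
\begin{equation}\label{eq:D}
 D_\epsilon=D^*_\epsilon.
\end{equation}
By meromorphy this holds for all $\tau$. Thus the two subtractions cancel, and
$(\mathcal N+R^\reg)(z)=z^{-4}(\mathcal N^*+R^{\reg,*})(z^{-1})$ at every
admissible parameter. Integrate against $z^{2s}\,dz/z$ over $(0,1)$ and add
$Z_+(s,\Phi,E_\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equations \eqref{eq:IJformula} and \eqref{eq:poisson} give
\begin{equation}\label{eq:Z}
\begin{split}
 Z(s,\Phi,E_\tau)={}&(Z_++Q-P)(s,\Phi,E_\tau)\\
    &+(Z_++Q-P)(2-s,\widehat\Phi,E^\iota_\tau)-M^\nc(s).
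\end{split}
\end{equation}
Every term on the right of \eqref{eq:IJformula} and \eqref{eq:Z} is meromorphic
in $(s,\tau)$. With Lemma~\ref{lem:convergence} and
Propositions~\ref{prop:R}, \ref{prop:key}, and~\ref{prop:poisson}, this proves
(i) and (iii).

At a regular parameter, $Z_+$, $Q$, and $\ell\,\Pi M^\nc$ are entire in $s$. In
$\Re s>1/2+\gamma$ all $\Re w_i>1$, so $\ell\,\Pi\ne0$. The denominators of
$P(s,\Phi,E_\tau)$ do not vanish there either. For generic $\tau$, the poles of
$Z$ in this half-plane are therefore those of
\[
 -P(2-s,\widehat\Phi,E^\iota_\tau)=\frac12\sum_{\epsilon=\pm1}\Bigl(
   \frac{a_\epsilon(\widehat\Phi,E^\iota_\tau)}{s-\frac{11}6-\frac{\epsilon\tau}3}
  +\frac{d_\epsilon(\widehat\Phi,E^\iota_\tau)}{s-\frac52-\epsilon\tau}\Bigr).
\]
The factors $\delta$ in \eqref{eq:ad}, for the pair
$(\eta_2^{-1},\eta_1^{-1})$, give the conditions in (ii).

For a nonresonant pair, every regular parameter is admissible, $\Pi=1$, and $P$
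vanishes for both $E_\tau$ and $E_\tau^\iota$. Now (iv) follows from
\eqref{eq:IJformula} and \eqref{eq:Z}.

If $\Phi$ vanishes on $S(\A)$, then $\Phi(u(0,0,x,v))=0$ identically. So the
terms $P$, $Q$, and $M^\nc$ attached to $\Phi$ vanish, and
$Z+P(2-s,\widehat\Phi,E^\iota_\tau)$ is entire at every admissible parameter.
This proves (v).
\end{proof}

\section{Exceptional parameters and Laurent coefficients}\label{sec:exceptional}

\begin{proposition}\label{prop:laurent}
Let $E_\tau=\sum_{j\ge-r}E_j\,(\tau-\tau_0)^j$ near an arbitrary $\tau_0$.
\begin{enumerate}[\upshape(i)]
\item Each $Z(s,\Phi,E_j)$ converges absolutely for $\Re s>5/2+|\Re\tau_0|$. It
is continued meromorphically to $\C$ by the $j$th Laurent coefficient of the
right side of \eqref{eq:Z}.
\item If $\tau_0$ is regular, that right side has no polar component
$\tau=\tau_0$, and its restriction to this line continues
$Z(s,\Phi,E_{\tau_0})$.
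\item For a nonresonant pair, all Laurent coefficients of $I^\reg$ at $\tau_0$
are entire, and those of $J^\reg$ and $Z$ are holomorphic in $\Re s>1/4$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal P(s,\tau)$ be the product of $\ell\,\Pi$ and the linear
denominators of the two terms $P$ in \eqref{eq:Z}. It is entire, it does not
vanish identically on the line $\tau=\tau_0$, and $\mathcal PZ$ has only
spectral poles. So the Laurent coefficients of $Z$ are meromorphic in $s$. For
$\Re s>5/2+|\Re\tau_0|$, write $E_j$ as a Cauchy integral over a small circle
about $\tau_0$. Lemma~\ref{lem:convergence} holds uniformly on the circle, and
Fubini's theorem gives (i). Lemma~\ref{lem:removal}, applied to $\mathcal PZ$,
gives (ii). For a nonresonant pair, $I^\reg$, $\ell J^\reg$, and $\ell Z$ have
only spectral poles, which gives (iii).
\end{proof}

It remains to describe $R^\reg$ at regular parameters that are not admissible.
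These occur only for $\eta_1=\eta_2=1$. We write $\operatorname{CT}$ for the
constant term of a Laurent expansion.

\begin{proposition}\label{prop:exceptional}
Suppose that $\eta_1=\eta_2=1$ and that $\tau_0$ is regular.
\begin{enumerate}[\upshape(i)]
\item If $\tau_0\in\{\pm\frac12,\pm1\}$, then the right side of
\eqref{eq:Rformula} is holomorphic at $\tau_0$, and the limit \eqref{eq:R} exists
at $\tau_0$ and equals its value.
\item If $\tau_0=-\epsilon$, then
$a_\epsilon z^{-u_\epsilon}+d_\epsilon z^{p_\epsilon}$ tends to
$z^{-1}(K_0+K_1\log z)$. With the tests taken at $\tau_0$,
\[
\begin{gathered}
 K_0=\frac C3\operatorname*{CT}_{w=1}\zeta(\Phi_{\epsilon,1},1,w)
     +C\operatorname*{CT}_{w=0}\zeta(\Phi_{\epsilon,2},1,w),\\
 K_1=\tfrac23C^2\Phi_{\epsilon,2}(0).
\end{gathered}
\]
This contributes $K_0(2s-1)^{-1}-K_1(2s-1)^{-2}$ to $J^\reg$ and
$K_0(2s+1)^{-1}+K_1(2s+1)^{-2}$ to $I^\reg$.
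\item If $\tau_0=-3\epsilon/2$, then the limit \eqref{eq:R} exists once
$T^{p_\epsilon+2}/(p_\epsilon+2)$ is replaced by $\log T$. Call it
$R^{\log}(z)$. Then
\[
 \operatorname*{Res}_{\tau=\tau_0}R^\reg(z)
    =-\frac{D_\epsilon(\tau_0)}{2\epsilon z^2},\qquad
 \operatorname*{CT}_{\tau=\tau_0}R^\reg(z)
    =R^{\log}(z)-\frac{D'_\epsilon(\tau_0)}{2\epsilon z^2}.
\]
Both multiples of $z^{-2}$ cancel between $I^\reg$ and $J^\reg$ in
\eqref{eq:poisson}.
\end{enumerate}
\end{proposition}
\begin{proof}
The convergence in \eqref{eq:R} is uniform on a small circle about $\tau_0$, so
Laurent coefficients pass to the limit. The integral over $\cF_T$ is holomorphic
at $\tau_0$. In case (i) so is $B_T$, and the assertion follows.

In case (iii), put $q=p_\epsilon+2=2\epsilon(\tau-\tau_0)$. The only singular
term of $z^2B_T$ is
\[
 D_\epsilon(\tau)\frac{T^q}q=\frac{D_\epsilon(\tau_0)}q
   +D_\epsilon(\tau_0)\log T+\frac{D'_\epsilon(\tau_0)}{2\epsilon}+O(q),
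\]
and this gives the existence of $R^{\log}$ and both formulas. A term $Kz^{-2}$
contributes $K/(2s-2)$ to each of $I^\reg(s-2)$ and $J^\reg(s)$, so the
cancellation follows from \eqref{eq:D}.

In case (ii), put $q=p_\epsilon+1$, so that $u_\epsilon=1-q/3$. By
\eqref{eq:tate}, the polar parts of the two Tate integrals in \eqref{eq:ad}
contribute
\[
 C^2\Phi_{\epsilon,2}(0)\,z^{-1}\,\frac{z^q-z^{q/3}}q,
\]
which tends to $K_1z^{-1}\log z$. The contribution of their regular parts tends
to $K_0z^{-1}$. Finally, $\int_0^1z^w\log z\,dz/z=-w^{-2}$.
\end{proof}

\begin{remark}
The spherical Eisenstein series equals $1$ at $\tau=-1/2$, so its twist by a
normalized character $\eta$ specializes there to $\eta\circ\det$. The proof of
Proposition~\ref{prop:R} applies directly to this function. There is one branch,
with $p_+=0$ and $c_+(u)=\eta(\det u)^{-1}$, and $E_{\mathrm n}=0$. The integral
of $\eta(\det g)^{-1}$ over $\cF_T$ tends to $\delta(\eta)\vol(G^1/G_k)$. Hence
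\[
\begin{split}
 R^\reg_{\Phi,\eta\circ\det}(z)={}&\delta(\eta)\bigl(\vol(G^1/G_k)\Phi(0)
      +C\zeta(\Phi_{+,2},1,-1)\bigr)\\
  &+\tfrac13C\,\delta(\eta^3)\,\zeta(\Phi_{+,1},\eta,\tfrac23)\,z^{-2/3}.
\end{split}
\]
As in Wright's theory \cite{Wright}, it follows that $Z(s,\Phi,\eta\circ\det)$ is
entire when $\eta^3\ne1$, and has poles at most at $s=1/3$ and $s=5/3$ when
$\eta$ has order three.
\end{remark}

\end{document}
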